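\documentclass[a4paper,12pt]{article}
\usepackage{amsmath,amsfonts,amssymb,amsthm}
\usepackage[margin=2.6cm]{geometry}

\newcommand{\RR}{\mathbb{R}}
\newcommand{\rn}{\mathbb{R}^n}
\newcommand{\eps}{\varepsilon}
\newcommand{\dist}{\operatorname{dist}}
\newtheorem{theorem}{Theorem}
\newtheorem{prop}{Proposition}
\newtheorem{lemma}{Lemma}

\title{Results of Lazer-McKenna type\\ for non-selfadjoint elliptic operators}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
Lazer and McKenna conjectured that the number of solutions of a superlinear Ambrosetti-Prodi problem grows without bound with the size of the forcing term. The known constructions rest on the variational structure of self-adjoint operators. We prove the conjecture for every uniformly elliptic operator in non-divergence form with continuous leading coefficients, and for a general class of subcritical nonlinearities with finite slope at $-\infty$, in domains of $\rn$, $n\ge3$, whose Euler characteristic satisfies $(-1)^n\chi<0$. Convex domains in $\RR^3$ are an example. The solutions have any prescribed number of peaks, and the topological condition is necessary and sufficient for such solutions to exist for all operators. The proofs use the maximum principle and a degree computation on a configuration space.
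\end{abstract}

\section{Introduction}

The subject of this paper is the number of solutions of
\begin{equation}\label{princ}
-Lu=f(u)+h(x)-s\phi_1\quad\mbox{in }\Omega,\qquad u=0\quad\mbox{on }\partial\Omega,
\end{equation}
for large $s$. Here $L$ is an elliptic operator in {\it non-divergence form}, $\phi_1>0$ is its principal eigenfunction, and the slopes of $f$ at $-\infty$ and $+\infty$ lie on opposite sides of the principal eigenvalue $\lambda_1$ of $-L$.

For the Laplacian the theory has two regimes. If $f$ is convex and its slope crosses only $\lambda_1$, there are exactly two solutions for large $s$, by the theorem of Ambrosetti and Prodi \cite{AP}. If the slope at $+\infty$ is large, Lazer and McKenna \cite{LM1}, \cite{LM2} predicted many solutions. In its superlinear form (see \cite{DY1}) their conjecture says that the number of solutions is unbounded as $s\to\infty$, provided $f(t)/t\to\infty$ as $t \to +\infty$ and $f$ does not grow too fast. Sirakov, Tomei and Zaccur \cite{STZ} carried the first regime over to non-divergence operators. The second has so far been reached through an energy functional, which such operators do not have.

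We show that the second regime also survives the loss of the variational structure, and that the topology of $\Omega$ and the parity of the dimension then come into play. As far as we know, Theorem \ref{main} is the first result which gives arbitrarily many solutions of \eqref{princ} for general non-variational operators.\medskip

We turn to the precise statements. Let $\Omega\subset\rn$, $n\ge3$, be a bounded $C^{1,1}$-domain with Euler characteristic $\chi$, and let
\[
Lu=\mathrm{tr}(AD^2u)+\beta\cdot\nabla u+\gamma u ,
\]
where $A\in C(\overline\Omega)$ is symmetric and positive definite on $\overline\Omega$, and $\beta,\gamma$ are bounded. We take $h\in L^\infty(\Omega)$. Solutions belong to $W^{2,q}(\Omega)\cap W^{1,q}_0(\Omega)$, for a fixed $q>n$. We also fix $p$ with $1<p<\frac{n+2}{n-2}$. The hypotheses on $f$ are the following.\smallskip

\noindent$\mathbf{(AP)}$ The function $f$ is continuous on $\RR$, and
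\[
-\infty<a:=\lim_{t\to-\infty}\frac{f(t)}t<\lambda_1<b:=\lim_{t\to+\infty}\frac{f(t)}t\le+\infty .
\]
$\mathbf{(G)}$ There is a function $f_0$ with $f/f_0\to1$ at $+\infty$ such that, for large $t$, $f_0(t)/t$ is nondecreasing and $f_0(t)/t^p$ is nonincreasing.\smallskip

Condition $\mathbf{(G)}$ is needed only when $b=+\infty$. For a suitable $p$ it is satisfied by subcritical powers, by $t\log t$, and by every superlinear convex $f$ with $\limsup_{t\to+\infty} tf'(t)/f(t)<\frac{n+2}{n-2}$.

\begin{theorem}\label{main}
Assume $(-1)^n\chi<0$, and let $m\ge1$. There exists $b_m=b_m(L,\Omega,a)$ with the following property. Let $f$ satisfy $\mathbf{(AP)}$, and suppose that either
\[
\mbox{(i) $b=+\infty$ and $\mathbf{(G)}$ holds,}\qquad\mbox{or}\qquad\mbox{(ii) $b_m\le b<+\infty$.}
\]
Then for all sufficiently large $s$ and each $k=1,\dots,m$, problem \eqref{princ} has a solution $u$ such that $\{u>0\}$ has exactly $k$ connected components.
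\end{theorem}

Thus in case (i) the number of solutions tends to infinity with $s$. Case (ii) contains the convex Lipschitz nonlinearities of \cite{STZ}: the number of solutions, which is two when $b$ is close to $\lambda_1$, tends to infinity with $b$. The topological hypothesis holds in odd dimensions for every convex, or merely contractible, domain. In even dimensions it holds for a ball with at least two spherical cavities.

This hypothesis is exactly what is needed for the solutions we construct. To make this precise, take $f(t)=t_+^p$, $h=0$ and $\lambda_1>0$. Let $V_*$ be the nonconstant radial solution of $-\Delta V=V_+^p$ in $\rn$ which tends to $-1$ at infinity (see Lemma \ref{profiles}). Given points $\xi_1,\dots,\xi_k\in\Omega$, put
\[
H_i=s\phi_1(\xi_i)/\lambda_1,\qquad r_i=H_i^{-(p-1)/2},\qquad T_i(y)=\xi_i+r_iA(\xi_i)^{1/2}y .
\]
A sequence of solutions $u$, with $s\to\infty$, is a {\it sequence of $k$-peak solutions} if there are points $\xi_i=\xi_i(s)$ and a fixed ball $B\supset\{V_*\ge0\}$ centred at $0$ such that
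\[
\frac{r_i}{\dist(\xi_i,\partial\Omega)}\to0,\qquad \frac{r_i}{|\xi_i-\xi_j|}\to0\quad(j\ne i),\qquad \frac{u\circ T_i}{H_i}\to V_*\ \mbox{ in }C^1(\overline B),
\]
and $u\le0$ outside the sets $T_i(B)$.

\begin{theorem}\label{sharp}
Let $\Omega$ be smooth, $f(t)=t_+^p$, $h=0$ and $k\ge1$. Problem \eqref{princ} has a sequence of $k$-peak solutions for every operator $L$ with $\lambda_1>0$ if and only if
\[
(-1)^n\chi\notin\{0,1,\dots,k-1\}.
\]
\end{theorem}

The role of the parity can be seen in the unit ball. If $n$ is even, let $J$ be an antisymmetric orthogonal matrix and $L=\Delta+Jx\cdot\nabla$. Multiplying \eqref{princ}, with $h=0$, by $Jx\cdot\nabla u$ and integrating gives $Jx\cdot\nabla u\equiv0$. Every solution is then invariant under the rotations $e^{tJ}$, and no peak can sit away from the centre. If $n$ is odd, Theorem \ref{sharp} says that no choice of coefficients can remove the peaks.

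Theorem \ref{sharp} is not a counterexample to the conjecture. It does not exclude solutions which concentrate on sets of positive dimension, or peaks as wide as their distance to the boundary. We do not settle the conjecture for general $L$ when $(-1)^n\chi\ge0$, and we do not treat the cases $n=2$ or $a=-\infty$.\smallskip

Let us review the earlier work. For $L=\Delta$ and finite $b$, Lazer and McKenna expected $2j$ solutions when $j$ eigenvalues are crossed. Dancer \cite{Da} showed that this precise count can fail. Molle and Passaseo \cite{MP1}, \cite{MP2} proved by a variational method that the number of solutions nevertheless tends to infinity with $b$. Their solutions have $k$ peaks, each with its own nodal region. In the superlinear case, after the computer-assisted work \cite{BMP}, Dancer and Yan proved the conjecture for $|t|^p$ in \cite{DY1} and for $t_+^p+at$ in \cite{DY2}. Other nonlinearities were treated by Dancer and Santra \cite{DS}, del Pino and Mu\~noz \cite{dPM}, and Wei and Yan \cite{WY}. Operators in divergence form with variable coefficients appear in \cite{Z} and \cite{R}. The papers \cite{DY2}, \cite{MP1} and \cite{MP2} are the closest to ours, and the shape of our solutions comes from them. They need no hypothesis on $\Omega$, because an energy can be maximized over the positions of the peaks.

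For non-variational problems, fixed point methods give at least two solutions under very general assumptions, see \cite{AH}, \cite{dFS}, \cite{Si}. Exactly two solutions were obtained for $b$ near $\lambda_1$ in \cite{STZ}, and recently for Bellman operators by Pasinato and Sirakov \cite{PS}. The total degree of these problems is zero, so it gives no further solutions by itself.\smallskip

Our approach is to compute a separate degree for each number of peaks. In Section \ref{sec:peaks} we show that the peaks behave like points which attract one another and are also attracted by $\partial\Omega$ (Proposition \ref{force}). With continuous coefficients these forces cannot be computed at the true positions of the peaks. We compute them only where two peaks, or a peak and the boundary, are a large fixed number of widths apart. There a convex hull argument, which does not need action to equal reaction, excludes equilibrium. We can therefore make the interaction one-sided and add the points one at a time. The resulting degree is
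\begin{equation}\label{Pi}
\Pi_k=\prod_{j=0}^{k-1}\big(\chi-(-1)^nj\big).
\end{equation}
Euler characteristics of configuration spaces were used to count concentrating solutions by Chen and Lin \cite{CL}, for the mean field equation, and our induction is modelled on the fibration of Fadell and Neuwirth \cite{FN}. The use of barycentres and of Pohozaev identities to locate peaks is classical.

Section \ref{sec:main} transfers the degree to \eqref{princ} and proves Theorem \ref{main}. Section \ref{sec:sharp} contains the proof of Theorem \ref{sharp}.

\section{Peaks and their interaction}\label{sec:peaks}

From Subsection \ref{sec:prof} on, $k$ is fixed, and $C,c$ stand for positive constants depending only on $n,k,p,q,L,\Omega$. We write $x\asymp y$ if $cx\le y\le Cx$, and $d(x)=\dist(x,\partial\Omega)$.

\subsection{Preliminaries, a normalized problem}

Replacing $L$ by $L+a$ and $f(t)$ by $f(t)-at$, we assume $a=0$ and $\lambda_1>0$. We use the following facts from \cite{BNV} and \cite[Chapter 9]{GT}. The operator $-L$ is an isomorphism from $W^{2,q}\cap W_0^{1,q}(\Omega)$ onto $L^q(\Omega)$, whose inverse we call $G$. The maximum principle holds for $L$ in every open subset of $\Omega$. The only eigenvalue with a positive eigenfunction is $\lambda_1$.

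Write $\phi=\phi_1$, normalized by $\|\nabla\phi\|_\infty=1$. Then $\phi\in C^1(\overline\Omega)$, its extension by zero is $1$-Lipschitz, and $\phi\le d$. By Hopf's lemma $\phi\ge cd$, and $|\nabla\phi|\ge c$ near $\partial\Omega$. In particular $0\le G1\le C\phi$.

Let $\mathcal N$ be the set of continuous functions $\Gamma$ on $\RR$ which vanish on $(-\infty,0]$, are positive on $(0,\infty)$, and for which $\Gamma(t)/t$ is nondecreasing and $\Gamma(t)/t^p$ is nonincreasing on $(0,\infty)$. We shall solve
\begin{equation}\label{norm}
-Lw=\Gamma(w-\phi)+E(x,w-\phi)\quad\mbox{in }\Omega,\qquad w=0\quad\mbox{on }\partial\Omega,
\end{equation}
where $\Gamma\in\mathcal N$, $E$ is a Carath\'eodory function, and for a small $\eps\in(0,1)$
\begin{equation}\label{adm}
\Gamma(1)\ge1/\eps,\qquad |E(x,t)|\le\eps\,\big(\Gamma(t)+|t|+1\big).
\end{equation}

\begin{prop}\label{core}
If $\Pi_k\ne0$, there exists $\eps=\eps(k,p,L,\Omega)>0$ such that, under \eqref{adm}, problem \eqref{norm} has a solution $w$ for which $\{w>\phi\}$ has exactly $k$ connected components.
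\end{prop}

This proposition is proved in Section \ref{sec:main}, where Theorem \ref{main} is deduced from it.

\subsection{The limit profiles}\label{sec:prof}

Let $\mathcal N_1=\{g\in\mathcal N: g(1)=1\}$ and $g_*(t)=t_+^p\in\mathcal N_1$. For $t>0$, each $g\in\mathcal N_1$ lies between $t$ and $t^p$. The set $\mathcal N_1$ is convex and equi-Lipschitz on bounded intervals, hence compact for locally uniform convergence.

We denote by $K\rho$ the Newtonian potential of $\rho$, so that $-\Delta K\rho=\rho$. Let $\mathcal S$ be the set of compactly supported continuous functions $\rho\not\equiv0$ on $\rn$ such that
\begin{equation}\label{limit}
\rho=g(K\rho-1)\quad\mbox{for some }g\in\mathcal N_1,\qquad\int y\,\rho(y)\,dy=0 .
\end{equation}

\begin{lemma}\label{profiles}
If $\rho\in\mathcal S$, then $V=K\rho-1$ is radial, $V(0)>0$, and $V'(r)<0$ for $r>0$. The elements of $\mathcal S$ are supported in a fixed ball, and $\mathcal S$ is compact in the uniform norm. For $g=g_*$ there is exactly one solution $\rho_*\in\mathcal S$.
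\end{lemma}

\begin{proof}
We use a special case of \cite[Theorem 1]{GNN}: a positive $C^2$ solution of $-\Delta U=F(U)$ in $\rn$ with $U=O(|y|^{2-n})$ is radial about some point, if $F$ is locally Lipschitz, nondecreasing, and vanishes near $0$. This applies to $U=K\rho$, and the centre is $0$ by \eqref{limit}. Integrating the equation gives the signs of $V(0)$ and $V'$. If $r_0$ is the zero of $V$, then
\begin{equation}\label{tail}
K\rho=(r_0/r)^{n-2}\quad\mbox{for }r\ge r_0,\qquad -r_0V'(r_0)=n-2 .
\end{equation}

For $g\in\mathcal N_1$, let $v=v_g$ be the radial solution of $-\Delta v=g(v)$ with $v(0)=1$. We claim that $v$ has a zero. Suppose $v>0$ on $[0,\infty)$. The function $rv'+(n-2)v$ is decreasing, and it cannot become negative, since $r^{n-2}v$ would then tend to $-\infty$. Hence
\[
r^2g(v)/n\le-rv'\le(n-2)v .
\]
As $g(v)\ge v^p$, this gives $v\le Cr^{-2/(p-1)}$. Put $\hat g(t)=\int_0^tg$, so that $\hat g(t)\le tg(t)\le(p+1)\hat g(t)$. The Pohozaev function
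\[
P=r^n\big(\tfrac12v'^2+\hat g(v)\big)+\tfrac{n-2}2r^{n-1}vv'
\]
satisfies $P(0)=0$ and $P'=r^{n-1}\big(n\hat g(v)-\frac{n-2}2vg(v)\big)>0$. On the other hand $|P|\le Cr^{n-2}v^2\to0$, because $p$ is subcritical. This contradiction proves the claim.

The zero $\varrho_g$ of $v_g$ and the number $\theta_g=-\varrho_gv_g'(\varrho_g)$ are positive and depend continuously on $g$. They are therefore bounded above and below on $\mathcal N_1$. Returning to $V$, put $H=V(0)$ and $\tilde g(t)=g(Ht)/g(H)$, so that $\tilde g\in\mathcal N_1$. Then
\[
V(r)=H\,v_{\tilde g}\big(r\sqrt{g(H)/H}\big),\qquad H\theta_{\tilde g}=n-2,
\]
by \eqref{tail}. Thus $H\asymp1$ and $r_0\asymp1$. The functions in $\mathcal S$ are then bounded, equi-Lipschitz and bounded away from the zero function, and compactness follows. If $g=g_*$, then $\tilde g=g_*$, and the last two formulas define exactly one solution.
\end{proof}

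Fix a ball $B$ centred at $0$ such that $\frac14B$ contains all these supports. By \eqref{tail}, $K\rho\le1/4$ on $\partial B$ for $\rho\in\mathcal S$. Functions on $\overline B$ are extended by zero when $K$ is applied. Let
\[
\mathcal U=\{\rho\in C(\overline B):\dist(\rho,\mathcal S)<\delta\}.
\]
By Lemma \ref{profiles} we can fix $\delta>0$ so small that every $\rho\in\overline{\mathcal U}$ satisfies
\begin{equation}\label{U1}
\int_B\rho\ge c,\qquad K\rho\le\frac13\quad\mbox{on }\partial B,
\end{equation}
and
\begin{equation}\label{U2}
\{y\in \overline B: K\rho-1+\psi>0\}\ \mbox{ is nonempty and connected if }\ \|\psi\|_{C^1(\overline B)}\le\delta .
\end{equation}
Indeed, for small $\delta$ the function in \eqref{U2} is positive in a fixed ball around $0$, and decreases along rays outside that ball.

The next lemma is a form of the known nondegeneracy of $V_*=K\rho_*-1$, cf. \cite{DY2}. We include the short proof.

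\begin{lemma}\label{nondeg}
The $C^1$ map of $\rn\times C(\overline B)$ into itself given by
\[
\mathcal P(\alpha,\rho)=\Big(\int_By\rho\,dy,\ \ \rho-g_*(K\rho-1+\alpha\cdot y)\Big)
\]
has an invertible derivative at $(0,\rho_*)$.
\end{lemma}

\begin{proof}
The derivative is a compact perturbation of the identity, so we only need injectivity. Suppose $\varphi=g_*'(V_*)(K\varphi+\alpha\cdot y)$ and $\int y\varphi=0$. We have $g_*'(V_*)\partial_jV_*=\partial_j\rho_*$ and $K\partial_j\rho_*=\partial_jV_*$. Multiplying the equation by $\partial_jV_*$ and using the symmetry of $K$, we get $\alpha_j\int\rho_*=0$. So $\alpha=0$, and $K\varphi$ is a decaying solution of $-\Delta z=g_*'(V_*)z$.

Expand $K\varphi$ in spherical harmonics. In degree $l$ the radial solution $z$ which is regular at $0$ is unique up to a factor. For $l=0$ it is $rV_*'+2V_*/(p-1)$, which does not tend to zero. For $l=1$ it is $z_1=-V_*'>0$. For $l\ge2$, take $z>0$ near $0$. Then
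\[
\big(r^{n-1}z_1^2(z/z_1)'\big)'=\big(l(l+n-2)-(n-1)\big)r^{n-3}zz_1
\]
shows that $z/z_1$ is positive and increasing. A decaying $z$ would have $z/z_1=\mathrm{const}\cdot r^{1-l}$ for large $r$, which is impossible. Hence $\varphi$ is a linear combination of the $\partial_j\rho_*$, and $\int y\varphi=0$ gives $\varphi=0$.
\end{proof}

\subsection{Configurations of peaks}

Assume \eqref{adm}. To a height $\tau>0$ we associate a width and a relative width,
\[
r(\tau)=\sqrt{\tau/\Gamma(\tau)},\qquad\omega(\tau)=r(\tau)/\tau .
\]
The function $\omega$ decreases strictly from $\infty$ to $0$. Since $p<5$, we have
\begin{equation}\label{scales}
r(\theta\tau)/r(\tau)\mbox{ lies between $1$ and $\theta^{-2}$},\qquad\quad \omega(\tau)\le1\ \Longrightarrow\ r(\tau)\le\eps^{1/6}.
\end{equation}
For the second statement, note that $r^2\le\eps\max\{1,\tau^{1-p}\}\le\eps\max\{1,r^{1-p}\}$.

For $\xi=(\xi_1,\dots,\xi_k)\in\Omega^k$ write $\tau_i=\phi(\xi_i)$, $r_i=r(\tau_i)$, $\omega_i=\omega(\tau_i)$ and $A_i=A(\xi_i)$. Define
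\[
\ell(\xi)=\min\Big\{\min_i\frac1{\omega_i},\ \min_{j<i}\frac{|\xi_i-\xi_j|}{r_j}\Big\},\qquad M=\{\xi\in\Omega^k:\ell(\xi)>R\}.
\]
The set $M$ is open and relatively compact in $\Omega^k$, and $\ell=R$ on $\partial M$. The parameter $R$ is chosen first. The phrase ``$R$ is large and $\eps$ is small'' means $R\ge R_1$ and $\eps\le\eps(R)$.

If $\ell(\xi)\ge R$, then
\begin{equation}\label{sep}
|\xi_i-\xi_j|\ge Rr_i/4\qquad\mbox{for all }i\ne j .
\end{equation}
This needs proof only when $j<i$ and $|\xi_i-\xi_j|<Rr_i$. In that case $Rr_i\le\tau_i$ gives $\tau_j\le2\tau_i$, so $r_j\ge r_i/4$ by \eqref{scales}.

Set $T_i(y)=\xi_i+r_iA_i^{1/2}y$ and $\Omega_i=T_i(B)$. For large $R$ and $\xi\in\overline M$, the sets $T_i(2B)$ are disjoint and lie in $\Omega$. If $\tilde v=v\circ T_i/\tau_i$, then $(Lv)\circ T_i=\Gamma(\tau_i)L_i\tilde v$, where
\[
L_i=\mathrm{tr}\big(A_i^{-1/2}(A\circ T_i)A_i^{-1/2}D^2\big)+r_iA_i^{-1/2}(\beta\circ T_i)\cdot\nabla+r_i^2\,\gamma\circ T_i .
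\]

Given $\rho=(\rho_1,\dots,\rho_k)\in C(\overline B)^k$, let $\hat\rho_j$ be equal to $\Gamma(\tau_j)\,\rho_j\circ T_j^{-1}$ in $\Omega_j$ and to zero elsewhere. Put
\[
v_j=G\hat\rho_j,\qquad w_0=v_1+\dots+v_k .
\]
The {\it external field} $\psi_i\in C^1(\overline B)$ felt by the $i$-th peak is defined by
\begin{equation}\label{defpsi}
(w_0-\phi)\circ T_i/\tau_i=K\rho_i-1+\psi_i .
\end{equation}

For numbers $\mu=(\mu_{ij})$ we introduce the {\it forces}
\[
Y_i^\mu(\xi)=-\omega_iA_i\nabla\phi(\xi_i)+r_i^{n-1}\sum_{j\ne i}\mu_{ij}\frac{\xi_j-\xi_i}{|\xi_j-\xi_i|^n}.
\]
We write $Y=(Y_1,\dots,Y_k)$ for the one-sided choice, $\mu_{ij}=1$ if $j<i$ and $\mu_{ij}=0$ if $j>i$. The proof of the following estimate is postponed to Subsection \ref{sec:force}.

\begin{prop}\label{force}
Let $R$ be large and $\eps$ small. Let $\xi\in\overline M$ and $\rho\in\overline{\mathcal U}{}^k$. Then $\|\psi_i\|_{C^1(\overline B)}\le CR^{-1/2}$, and there are numbers $\mu_{ij}\asymp1$ such that
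\[
\big|A_i^{1/2}\nabla\psi_i(y)-Y_i^\mu(\xi)\big|\le CR^{-1/2}\,(\omega_i+R^{1-n})\qquad\mbox{for all }y\in\overline B,\ 1\le i\le k.
\]
\end{prop}

\subsection{The degree of the force field}

We first show that there is no equilibrium on $\partial M$. The weights $\mu_{ij}$ need not be symmetric.

\begin{lemma}\label{noeq}
For each $C_0\ge1$ there are $\kappa,R_1>0$ with the following property. Suppose $R\ge R_1$, $\eps\le R^{-6n}$, $\ell(\xi)=R$, and
\begin{equation}\label{weights}
0\le\mu_{ij}\le C_0\quad\mbox{for }j\ne i,\qquad\mu_{ij}\ge1/C_0\quad\mbox{for }j<i .
\end{equation}
Then $|Y_i^\mu(\xi)|>\kappa(\omega_i+R^{1-n})$ for some $i$.
\end{lemma}

\begin{proof}
Otherwise there is a sequence of data with $R\to\infty$ and $Y_i^\mu=o(\omega_i+R^{1-n})$ for all $i$. We pass to subsequences freely. By \eqref{scales}, $r_i\le R^{-n}$. By \eqref{sep}, the second term of $Y_i^\mu$ is $O(R^{1-n})$.

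If $R^{n-1}\omega_i\to\infty$ for some $i$, then $\tau_i=r_i/\omega_i\to0$. So $|\nabla\phi(\xi_i)|\ge c$ and $|Y_i^\mu|\ge c\omega_i$, a contradiction. Thus $\omega_i=O(R^{1-n})=o(1/R)$ for all $i$. Since $\ell(\xi)=R$, there is a pair with $|\xi_i-\xi_j|=Rr_j$.

Let $I$ be the set of indices $l$ for which $(\xi_l-\xi_j)/(Rr_j)$ stays bounded, and let $z_l$ be the limits. The set $I$ has at least two elements. For $l\in I$ we have $|\xi_l-\xi_j|\le CR\omega_j\tau_j=o(\tau_j)$. Hence $\tau_l/\tau_j$, $r_l/r_j$ and $\omega_l/\omega_j$ tend to $1$. The points $z_l$ are distinct by \eqref{sep}. By uniform continuity, the vectors $R^{n-1}\omega_lA_l\nabla\phi(\xi_l)$, $l\in I$, have a common limit $F$. Passing to the limit in $R^{n-1}Y_l^\mu$, we obtain
\[
\sum_{l'\in I\setminus\{l\}}\mu_{ll'}\frac{z_{l'}-z_l}{|z_{l'}-z_l|^n}=F\qquad\mbox{for all }l\in I,
\]
with weights which still satisfy \eqref{weights}.

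Choose $e\in\rn$ such that the numbers $e\cdot z_l$ are distinct. Let the largest be attained at $l_+$ and the smallest at $l_-$. The equation for $l_+$ gives $e\cdot F\le0$, and the equation for $l_-$ gives $e\cdot F\ge0$. One of these inequalities is strict, because $\mu_{l_+l_-}>0$ or $\mu_{l_-l_+}>0$. This is a contradiction.
\end{proof}

\begin{lemma}\label{degree}
If $R$ is large and $\eps\le R^{-6n^2}$, then $\deg(Y,M,0)=\Pi_k$.
\end{lemma}

\begin{proof}
The degree is defined by Lemma \ref{noeq}. Let $\omega(\tau_*)=1/R$ and $D=\{\phi>\tau_*\}$. By \eqref{scales}, $\tau_*\le R\eps^{1/6}$ is small, so $|\nabla\phi|\ge c$ in $\overline\Omega\setminus D$. The field $-A\nabla\phi$ points strictly outwards on $\partial\Omega$. The Poincar\'e-Hopf theorem and excision give $\deg(-A\nabla\phi,D,0)=\chi$. This is the case $k=1$.

For $k>1$ write $\xi=(\xi',x)$. Then $Y=(Y'(\xi'),Y_k(\xi',x))$, where $Y'$ is the one-sided field for $k-1$ points, defined on the closure of the corresponding set $M'$. The fibre of $M$ over $\xi'\in M'$ is
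\[
D(\xi')=D\setminus\bigcup_{j<k}\overline{D_j},\qquad D_j=\{x:|x-\xi_j|<Rr_j\}.
\]
Lemma \ref{noeq}, applied with each value in $[R,R^n]$ in place of $R$, shows that the zeros of $Y'$ satisfy $\ell(\xi')>R^n$.

Take any $\xi'$ with $\ell(\xi')>R^n$. The closed balls $\overline{D_j}$ are disjoint by \eqref{sep}. On $\overline{D_j}$ we have $\phi\asymp\tau_j$, hence $r(\phi)\asymp r_j$ and $\omega(\phi)\le CR^{-n}$. In particular $\overline{D_j}\subset D$. On $\partial D_j$ the term of $Y_k$ directed along $\xi_j-x$ has size at least $cR^{1-n}$, and the other terms are $O(R^{-n})$. On $\partial D$ the term directed along $-A\nabla\phi$ has size at least $c/R$, and the other terms are $O(R^{1-n})$ by \eqref{sep}. The map $x\mapsto\xi_j-x$ has degree $(-1)^n$ in $D_j$. Therefore
\[
\deg\big(Y_k(\xi',\cdot),D(\xi'),0\big)=\chi-(-1)^n(k-1).
\]

Finally, replace $Y'$ by a close smooth approximation whose zeros are nondegenerate. They still satisfy $\ell(\xi')>R^n$. Near each of them we may freeze $\xi'$ in $Y_k$ by a homotopy. Excision and the product formula give $\deg(Y,M,0)=\big(\chi-(-1)^n(k-1)\big)\deg(Y',M',0)$, and the lemma follows by induction.
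\end{proof}

\subsection{Proof of Proposition \ref{force}}\label{sec:force}

The Green function of $L$ need not be comparable to that of the Laplacian. The following weaker bound will be enough.

\begin{lemma}\label{barrier}
If $\omega_j$ is small enough, then for all $x\in\Omega$
\[
|v_j(x)|\le C\|\rho_j\|_\infty\,\phi(x)\,\min\Big\{1,\Big(\frac{r_j}{|x-\xi_j|}+\omega_j\Big)^{1/2}\Big\}.
\]
\end{lemma}

\begin{proof}
Assume $\|\rho_j\|_\infty=1$, and note that $r_j\le C\omega_j$. The function $Z(y)=(1+|y|^2)^{-1/4}$ satisfies
\[
\Delta Z\le-\tfrac14Z^5,\qquad|D^2Z|\le CZ^5,\qquad|\nabla Z|\le CZ^3 .
\]
With $x=T_j(y)$ we have $r_jZ^{-2}\le C(r_j+|x-\xi_j|)$. By the uniform continuity of $A$, there is $c_0>0$ such that, for small $r_j$, we have $L_jZ\le-\frac18Z^5$ where $|x-\xi_j|\le c_0$. In the rest of $\Omega$ we have $Z\le Cr_j^{1/2}$, and so $|L_jZ|\le Cr_j^{5/2}$. Hence $\hat Z=\tau_jZ\circ T_j^{-1}$ satisfies
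\[
-L\hat Z\ge c\,\Gamma(\tau_j)\mathbf 1_{\Omega_j}-C\tau_jr_j^{1/2}\quad\mbox{in }\Omega .
\]
The maximum principle gives $|v_j|\le C\hat Z+C\tau_jr_j^{1/2}G1\le C\hat Z$, since $\hat Z\ge c\tau_jr_j^{1/2}$ in $\Omega$.

In the ball $|x-\xi_j|\le\tau_j/2$ we have $\phi\ge\tau_j/2$, so the lemma holds there. On the boundary of this ball $|v_j|\le C\omega_j^{1/2}\phi$. Outside it $Lv_j=0$ and $L\phi\le0$, and the maximum principle extends the last bound to the rest of $\Omega$.
\end{proof}

We now prove Proposition \ref{force}. Fix $i$ and set
\[
S=\min\{c_1/\omega_i,\,R^n\},
\]
where $c_1\in(0,1)$ is so small that $T_i(B_{4S})\subset\{|x-\xi_i|<\tau_i/2\}$. Here $B_S$ is the ball of radius $S$ centred at $0$. Then
\begin{equation}\label{S}
S\ge c_1R,\qquad 1/S\le C(\omega_i+R^{-n}),\qquad\phi\circ T_i\asymp\tau_i\ \mbox{ in }B_{4S}.
\end{equation}
In this proof $o(1)$ denotes a quantity which tends to zero as $\eps\to0$ with $R$ fixed, uniformly in all the other data. Since $r_iS\le\eps^{1/6}R^n$, the coefficients of $L_i-\Delta$ are $o(1)$ in $B_{4S}$.

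Put $\tilde v_j=v_j\circ T_i/\tau_i$, $\tilde\phi=\phi\circ T_i/\tau_i$ and $z_j=T_i^{-1}(\xi_j)$. By \eqref{sep}, $|z_j|\ge cR$ for $j\ne i$. We estimate each term of
\[
\psi_i=(1-\tilde\phi)+(\tilde v_i-K\rho_i)+\sum_{j\ne i}\tilde v_j .
\]
For the first one, in $\overline B$ we have
\begin{equation}\label{est0}
|1-\tilde\phi|\le C\omega_i,\qquad A_i^{1/2}\nabla(1-\tilde\phi)=-\omega_iA_i\nabla\phi(\xi_i)+o(1).
\end{equation}

Suppose first that $|z_j|\ge S$. For $x\in T_i(B_{S/2})$ we have $|x-\xi_j|\ge c|\xi_i-\xi_j|\ge cRr_j$, by \eqref{sep}. So $L_i\tilde v_j=0$ in $B_{S/2}$, and $|\tilde v_j|\le CR^{-1/2}$ there by Lemma \ref{barrier}. After a dilation by $S$, the coefficients of $L_i$ have bounds and a modulus of continuity independent of $R$ and $\eps$. The interior gradient estimate gives
\begin{equation}\label{est1}
|\tilde v_j|+S|\nabla\tilde v_j|\le CR^{-1/2}\quad\mbox{in }\overline B .
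\end{equation}
For these $j$ we take $\mu_{ij}=1$. The corresponding term of $Y_i^\mu$ is at most $CS^{1-n}\le C/(RS)$.

Suppose next that $|z_j|<S$, which includes $j=i$. Then $\tau_j\asymp\tau_i$, and so $r_j\asymp r_i$ and $\Gamma(\tau_j)\asymp\Gamma(\tau_i)$. We have $-L_i\tilde v_j=\tilde\rho_j$, where $\tilde\rho_j=\hat\rho_j\circ T_i/\Gamma(\tau_i)$. This function is bounded by $C$ and supported within distance $C$ of $z_j$. Its integral is $\asymp1$ by \eqref{U1}, and $\tilde\rho_i=\rho_i$.

Let $Q_j=\tilde v_j-K\tilde\rho_j$. On $\partial B_{2S}$, Lemma \ref{barrier} and \eqref{S} give $|Q_j|\le CR^{-1/2}$. In $B_{4S}$ we have $|\tilde v_j|\le C$, so the norm of $\tilde v_j$ in $W^{2,q}(B_{2S})$ is bounded in terms of $R$. Hence
\[
\Delta Q_j=(\Delta-L_i)\tilde v_j=o(1)\quad\mbox{in }L^q(B_{2S}).
\]
Thus $Q_j$ differs by $o(1)$ in $C^1(\overline B)$ from the harmonic function in $B_{2S}$ with the same boundary values. It follows that
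\begin{equation}\label{est2}
|Q_j|+S|\nabla Q_j|\le CR^{-1/2}+o(1)\quad\mbox{in }\overline B .
\end{equation}
If moreover $j\ne i$, then in $\overline B$ we have $|K\tilde\rho_j|\le CR^{2-n}$ and
\begin{equation}\label{est3}
\nabla K\tilde\rho_j=\frac1{|\partial B_1|}\Big(\int\tilde\rho_j\Big)\frac{z_j}{|z_j|^n}+O(R^{-n}).
\end{equation}
Since $A_i^{1/2}z_j=(\xi_j-\xi_i)/r_i$, the matrix $A_i^{1/2}$ takes the main term in \eqref{est3} to the $j$-th interaction term of $Y_i^\mu$, with some $\mu_{ij}\asymp1$.

Adding \eqref{est0}--\eqref{est3}, we find $\|\psi_i\|_{C^1(\overline B)}\le CR^{-1/2}+o(1)$ and
\[
|A_i^{1/2}\nabla\psi_i-Y_i^\mu|\le CR^{-1/2}S^{-1}+CR^{-n}+o(1).
\]
By \eqref{S}, this gives the proposition once $\eps$ is small in terms of $R$. \qed

\section{Proof of Theorem \ref{main}}\label{sec:main}

\begin{proof}[Proof of Proposition \ref{core}]
Throughout, $R$ is large and $\eps$ is small. Let $X$ be the Banach space of functions $\eta$ with $\eta/\phi\in C(\overline\Omega)$, normed by $\|\eta/\phi\|_\infty$. The operator $G:L^q(\Omega)\to X$ is compact. We look for a solution of the form $w=w_0+\eta$, with $(\xi,\rho,\eta)$ in the bounded open set
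\[
\mathcal O=M\times\mathcal U^k\times\{\|\eta\|_X<1/4\}.
\]

\noindent{\bf Step 1:} The perturbation $E$ is negligible.

Let $(\xi,\rho,\eta)\in\overline{\mathcal O}$. By \eqref{defpsi}, \eqref{U1} and Proposition \ref{force}, $w_0\le\phi/2$ on each $\partial\Omega_i$. By the maximum principle the same holds outside the $\Omega_i$. Hence
\begin{equation}\label{outside}
w\le\tfrac34\phi\quad\mbox{in }\Omega\setminus\bigcup_i\Omega_i .
\end{equation}
Also $|w|\le C\phi$ by Lemma \ref{barrier}. So \eqref{adm} gives
\[
|E(x,w-\phi)|\le C\eps\Big(1+\sum_i\Gamma(\tau_i)\mathbf 1_{\Omega_i}\Big).
\]
Define $\bar\eta=G\big(E(\cdot,w-\phi)\big)$ and $\bar\eta_i=\bar\eta\circ T_i/\tau_i$. Lemma \ref{barrier} with $\rho_j\equiv1$ yields $|\bar\eta|\le C\eps\phi$. Since $\Gamma(\tau_i)=1/(\omega_i^2\tau_i)\ge c$, we also have $|L_i\bar\eta_i|\le C\eps$ in $2B$. By interior estimates,
\begin{equation}\label{eta}
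\|\bar\eta\|_X+\|\bar\eta_i\|_{C^1(\overline B)}\le C\eps .
\end{equation}

\noindent{\bf Step 2:} The homotopy.

Let $g_i(z)=\Gamma(\tau_iz)/\Gamma(\tau_i)$ and $\alpha_i(\xi)=A_i^{-1/2}Y_i(\xi)$. For $t\in[0,1]$ put
\[
g_i^t=(1-t)g_i+tg_*\in\mathcal N_1,\qquad\psi_i^t=(1-t)(\psi_i+\bar\eta_i)+t\,\alpha_i(\xi)\cdot y .
\]
On $\overline M$ we have $|\alpha_i|\le C/R$. With Proposition \ref{force} and \eqref{eta}, this gives
\begin{equation}\label{psit}
\|\psi_i^t\|_{C^1(\overline B)}\le CR^{-1/2}.
\end{equation}
Define
\[
\Phi_t(\xi,\rho,\eta)=\Big(\Big(\int_By\rho_i\,dy\Big)_{i},\ \ \big(\rho_i-g_i^t(K\rho_i-1+\psi_i^t)\big)_{i},\ \ \eta-(1-t)\bar\eta\Big).
\]
The functions $\hat\rho_j$ and $E(\cdot,w-\phi)$ depend continuously on $(\xi,\rho,\eta)$ in $L^q(\Omega)$, so $\Phi_t$ is jointly continuous. It is a compact perturbation of the identity of $\RR^{nk}\times C(\overline B)^k\times X$, because $G$ is compact and the functions $g_i^t(K\rho_i-1+\psi_i^t)$ are uniformly bounded and Lipschitz.

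At a zero of $\Phi_0$ we have $\eta=\bar\eta$ and, by \eqref{defpsi}, $\hat\rho_i=\Gamma(w-\phi)$ in $\Omega_i$. In view of \eqref{outside}, $w$ then solves \eqref{norm}. By \eqref{U2}, \eqref{psit} and \eqref{outside}, the set $\{w>\phi\}$ has exactly one component in each $\Omega_i$ and no others. It remains to show that $\Phi_0$ has a zero.

\medskip
\noindent{\bf Step 3:} The maps $\Phi_t$ do not vanish on $\partial\mathcal O$.

At a zero, $\|\eta\|_X\le C\eps<1/4$ by \eqref{eta}.

Next, consider a sequence of zeros with $R\to\infty$. Along a subsequence $g_i^t\to g\in\mathcal N_1$, and $\rho_i$ converges uniformly to some $\rho_\infty\in\overline{\mathcal U}$. By \eqref{psit}, $\rho_\infty=g(K\rho_\infty-1)$ in $\overline B$. By \eqref{U1}, $\rho_\infty\not\equiv0$, and $K\rho_\infty\le1/3$ on $\partial B$ and hence outside $B$. So the equation holds in all of $\rn$, and $\rho_\infty\in\mathcal S$. Consequently, for large $R$ no zero has $\rho_i\in\partial\mathcal U$.

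Finally, at a zero the function $V=K\rho_i-1+\psi_i^t$ is negative on $\partial B$, and $\rho_i=g_i^t(V)\ge0$. Hence $\int_B\rho_i\nabla V=0$, since the integrand is the gradient of a function which vanishes on $\partial B$. Also $\int\rho_i\nabla K\rho_i=0$, since the kernel of $\nabla K$ is odd. Therefore
\begin{equation}\label{balance}
\int_B\rho_i\,\nabla\psi_i^t\,dy=0,\qquad i=1,\dots,k .
\end{equation}
Proposition \ref{force}, \eqref{U1} and \eqref{eta} turn this into
\[
|(1-t)Y_i^\mu(\xi)+tY_i(\xi)|\le CR^{-1/2}(\omega_i+R^{1-n}),\qquad i=1,\dots,k .
\]
The field on the left is $Y_i^{\mu'}$, with weights $\mu'$ satisfying \eqref{weights} for a constant $C_0$ independent of $R$, $\eps$ and $t$. For large $R$, Lemma \ref{noeq} shows that $\xi\notin\partial M$.

\medskip
\noindent{\bf Step 4:} The degree of $\Phi_1$.

Up to the order of the components,
\[
\Phi_1(\xi,\rho,\eta)=\big(\mathcal P(\alpha_1(\xi),\rho_1),\dots,\mathcal P(\alpha_k(\xi),\rho_k),\ \eta\big).
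\]
Deforming the matrices $A_i^{-1/2}$ to the identity and using Lemma \ref{degree}, we get $\deg(\alpha,M,0)=\Pi_k$.

If $|\alpha_i|\le C/R$ and $\rho_i\in\overline{\mathcal U}$, the argument for \eqref{balance} shows that $\mathcal P(\alpha_i,\rho_i)=0$ implies $\alpha_i=0$. Then $\rho_i=\rho_*$ by Lemma \ref{profiles}. We may therefore replace $\alpha$ by a close smooth approximation with nondegenerate zeros, without changing the degree of $\alpha$ or of $\Phi_1$.

The zeros of $\Phi_1$ are now the points $(\xi,\rho_*,\dots,\rho_*,0)$ with $\alpha(\xi)=0$. At such a point the derivative of $\Phi_1$ is the composition of $D\alpha(\xi)\oplus\mathrm{Id}$ with $k$ copies of $D\mathcal P(0,\rho_*)$, which is invertible by Lemma \ref{nondeg}. Its index is thus $\mathrm{sign}\det D\alpha(\xi)$, multiplied by a sign which does not depend on $\xi$. By homotopy invariance of the Leray-Schauder degree,
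\[
\deg(\Phi_0,\mathcal O,0)=\deg(\Phi_1,\mathcal O,0)=\pm\Pi_k\ne0 .\qedhere
\]
\end{proof}

\begin{proof}[Proof of Theorem \ref{main}]
Since $(-1)^n\chi<0$, none of the numbers $\Pi_k$ in \eqref{Pi} vanishes. Let $\eps$ be the least of the numbers given by Proposition \ref{core} for $k=1,\dots,m$. Recall that we have reduced to $a=0$. In case (i) this changes $f$ by $o(f_0)$ at $+\infty$, so $\mathbf{(G)}$ is preserved.

In case (i), choose a large $t_0$, and redefine $f_0$ to be zero on $(-\infty,0]$ and linear on $[0,t_0]$, keeping it continuous. In case (ii), where $p$ may be fixed arbitrarily, put $f_0(t)=bt_+$ and $b_m=1/\eps$. In both cases $f_0\in\mathcal N$, and for some constant $C_f$
\[
|f(t)-f_0(t)|\le\eps\,(f_0(t)+|t|)+C_f\qquad\mbox{for all }t\in\RR .
\]
Set $\sigma=s/\lambda_1$ and $u=\sigma(w-\phi)$. Then \eqref{princ} is equivalent to \eqref{norm}, with
\[
\Gamma(t)=\frac{f_0(\sigma t)}\sigma,\qquad E(x,t)=\frac{f(\sigma t)-f_0(\sigma t)+h(x)}\sigma .
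\]
In case (i) we have $\Gamma(1)\to\infty$ as $s\to\infty$, and in case (ii) we have $\Gamma(1)=b\ge1/\eps$. Hence \eqref{adm} holds for all large $s$. Since $\{u>0\}=\{w>\phi\}$, Proposition \ref{core} gives the result.
\end{proof}

\section{Proof of Theorem \ref{sharp}}\label{sec:sharp}

Here $\Gamma(t)=\sigma^{p-1}t_+^p$ and $E=0$, so $g_i=g_*$, and $r_i$, $T_i$ agree with the quantities in the introduction. The condition in the theorem is equivalent to $\Pi_k\ne0$. If it holds, take zeros of $\Phi_0$ with $R\to\infty$ and $s$ large in terms of $R$. The compactness argument in Step 3 above shows that $\rho_i\to\rho_*$. By \eqref{psit}, \eqref{sep} and \eqref{outside}, these zeros give a sequence of $k$-peak solutions.

For the converse, suppose $N:=(-1)^n\chi\ge0$. We construct an operator for which every sequence of $k$-peak solutions has $k\le N$.

\medskip
\noindent{\bf Step 1:} The operator.

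Let $d$ be smooth in $\{d\le2d_0\}$, and let $\Lambda>|\Delta d|$ in this set. Choose a smooth $\varphi$ which is constant on $[d_0,\infty)$, with $0\le\varphi'\le1$, $\varphi(0)=0$, $\varphi'(0)=1$ and $\varphi''(0)=-\Lambda$. Put $\phi=\varphi(d)$, and
\[
\beta=(\Lambda-\Delta d)\nabla d\quad\mbox{in }\{d\le d_0\}.
\]
This field points inwards, so its degree on the boundary of $\{d>d_0\}$ is $(-1)^n\chi=N$. Fix $N$ distinct points $x_1,\dots,x_N$ in $\{d>d_0\}$, and put $\beta=(x-x_l)/|x-x_l|$ in a small ball around each $x_l$.

Hopf's extension theorem \cite[Chapter 5]{H} states that a map from the boundary of a compact connected oriented $n$-manifold to $S^{n-1}$ extends to the manifold if its total degree is zero. Hence $\beta$ extends to a bounded field which is continuous and nonzero in $\overline\Omega\setminus\{x_1,\dots,x_N\}$.

We have $\beta\cdot\nabla\phi\ge0$ in $\Omega$, and $\Delta\phi+\beta\cdot\nabla\phi=\varphi''(d)+\Lambda\varphi'(d)=O(d)$ near $\partial\Omega$. So
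\[
\gamma=-1-\frac{\Delta\phi+\beta\cdot\nabla\phi}\phi
\]
is bounded. The operator $L=\Delta+\beta\cdot\nabla+\gamma$ has $\lambda_1=1$ and principal eigenfunction $\phi$.

\medskip
\noindent{\bf Step 2:} The balance of a group of peaks.

Consider a sequence of $k$-peak solutions, and pass to subsequences freely. Write $u=\sigma(w-\phi)$ and $w=\sum_jv_j$, where
\[
v_j=G\hat\rho_j,\qquad\hat\rho_j=\Gamma(w-\phi)\mathbf 1_{\Omega_j},\qquad m_j:=\int\hat\rho_j\asymp\tau_jr_j^{n-2}.
\]
Let $G_0$ be the Dirichlet Green operator of $-\Delta$. Its kernel is bounded by $C|x-x'|^{2-n}$, and the gradient of its kernel by $C|x-x'|^{1-n}$, see \cite{W}. With $P=\beta\cdot\nabla+\gamma$, iteration of $G=G_0+GPG_0$ gives
\[
G=\sum_{l=0}^nG_0(PG_0)^l+G(PG_0)^{n+1},
\]
and $(PG_0)^{n+1}$ has a bounded kernel. So the kernels of $G-G_0$ and $\nabla(G-G_0)$ are bounded by $C|x-x'|^{2-n}$. It follows that
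\begin{equation}\label{green}
|v_j|\le Cm_j(r_j+|x-\xi_j|)^{2-n},\qquad|\nabla v_j|\le Cm_j(r_j+|x-\xi_j|)^{1-n}.
\end{equation}
Moreover, if $\xi_j$ stays away from $\partial\Omega$ and $r_j\ll|x-\xi_j|\ll1$, then
\begin{equation}\label{green2}
\nabla v_j(x)=\frac{m_j}{|\partial B_1|}\,\frac{\xi_j-x}{|\xi_j-x|^n}+o\big(m_j|x-\xi_j|^{1-n}\big).
\end{equation}
From \eqref{green} we get, for $t\ge0$,
\begin{equation}\label{energy}
\int_{\{|x-\xi_j|>tr_j\}}|\nabla v_j|^2\le\frac{Cm_j\tau_j}{(1+t)^{n-2}},\qquad\int_\Omega v_j^2=o(m_j),\qquad\int_{\partial\Omega}|\nabla v_j|^2\le Cm_j\omega_j^{n-2}=o(m_j).
\end{equation}

For $I\subset\{1,\dots,k\}$, let $v$, $\hat\rho$ and $m$ be the sums of $v_j$, $\hat\rho_j$ and $m_j$ over $j\in I$. Let $e$ be a unit vector. As in \eqref{balance}, $\int\hat\rho\,\partial_e(w-\phi)=0$. Multiplying $-Lv=\hat\rho$ by $\partial_ev$, we get
\[
-\int\hat\rho\,\partial_ev=\frac12\int_{\partial\Omega}|\nabla v|^2\,\nu\cdot e+\int(\beta\cdot\nabla v+\gamma v)\,\partial_ev ,
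\]
where $\nu$ is the exterior normal. These two identities and \eqref{energy} give
\begin{equation}\label{group}
\int\hat\rho\,\partial_e\phi+\int(\beta\cdot\nabla v)\,\partial_ev=\sum_{j\notin I}\int\hat\rho\,\partial_ev_j+o(m).
\end{equation}

\noindent{\bf Step 3:} No peak approaches $\partial\Omega$.

Suppose $\tau_i\to0$. Take $I=\{j:|\xi_j-\xi_i|=o(\tau_i)\}$ and $e=\lim\nabla\phi(\xi_i)$, which is a unit vector. The first term of \eqref{group} is $m+o(m)$. The second is $O(m\tau_i)=o(m)$, by \eqref{energy}. For $j\notin I$, in a ball of radius $c\tau_i$ around $\xi_i$ we have $Lv_j=0$, and $v_j=o(\tau_i)$ by Lemma \ref{barrier}. So $\nabla v_j=o(1)$ on the support of $\hat\rho$. Then \eqref{group} reads $m=o(m)$, a contradiction.

Thus each $\xi_i$ converges to a point of $\Omega$, and $\tau_i\asymp1$. All the $r_i$ are comparable, and so are all the $m_i$. For $i\in I$, the convergence to $V_*$ and \eqref{green} give
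\begin{equation}\label{lower}
\int_\Omega(\partial_ev)^2\ge\int_{\Omega_i}(\partial_ev)^2\ge cm .
\end{equation}

\noindent{\bf Step 4:} Each peak converges to one of the points $x_l$.

Suppose $\xi_i\to x_0\notin\{x_1,\dots,x_N\}$. Let $I$ consist of all the peaks which converge to $x_0$, and let $e=\beta(x_0)/|\beta(x_0)|$. By \eqref{green}, the right-hand side of \eqref{group} is $o(m)$. The first term on the left is at least $-o(m)$, since $\beta\cdot\nabla\phi\ge0$. By \eqref{energy} and the continuity of $\beta$ at $x_0$, the second term is $|\beta(x_0)|\int(\partial_ev)^2+o(m)$. This contradicts \eqref{lower}.

\medskip
\noindent{\bf Step 5:} At most one peak converges to each $x_l$.

Suppose that at least two peaks converge to $x_l$, which we take as the origin. Among them let $\xi_i$ be the farthest from the origin, and put $t=|\xi_i|$. Then $t\to0$, and $t/r_i\to\infty$ because the peaks are separated. Take $I=\{j:|\xi_j-\xi_i|=o(t)\}$ and $e=\lim\xi_i/t$.

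The first term of \eqref{group} vanishes, since $\phi$ is constant near the origin. By \eqref{energy}, all but $o(m)$ of $\int|\nabla v|^2$ comes from a ball of radius $o(t)$ around $\xi_i$, and in this ball $\beta\to e$ uniformly. So the second term is at least $cm$, by \eqref{lower}.

If $j\notin I$ and $\xi_j\to0$, then $|\xi_j|\le t$ and $|\xi_j-\xi_i|\ge ct$. Hence
\[
\xi_i\cdot(\xi_j-\xi_i)\le-\tfrac12|\xi_j-\xi_i|^2\le-ct^2,
\]
and \eqref{green2} shows that $\partial_ev_j<0$ on the support of $\hat\rho$. The remaining peaks contribute $o(m)$, by \eqref{green}. So \eqref{group} gives $cm\le o(m)$, a contradiction.

Steps 3, 4 and 5 show that $k\le N$. Theorem \ref{sharp} is proved. \qed

\end{document}
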